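\documentclass[aps,twocolumn,prl,footinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{Exact crossover from conservative to dissipative critical dynamics in the inertial theory of swarms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study without perturbation theory how friction changes the critical dynamics of the fixed-network inertial spin model of swarms, a crossover known so far at one loop. For an order parameter with $n\to\infty$ components we solve the crossover at all values of friction, wavelength and correlation length, directly in three dimensions. At the critical point the memory kernel is an explicit infinite product, and the effective dynamical exponent, given by a single integral, grows monotonically from $z=3/2$ to $z=2$. The crossover length depends only on the friction and on the non-dissipative coupling. For every finite $n$ we prove a lower bound on the relaxation time, and for $n=2$ an upper bound. With the known static exponents, these give $1.30\le z\le 3/2$ for the planar model at weak friction, and $z\ge1.96$ at fixed friction.
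\end{abstract}

\maketitle

When the members of a biological group are correlated over distances much larger than their spacing, one may hope to describe the group by the universal laws of critical phenomena, and to compute these laws with the Renormalization Group (RG) \cite{HH}. Two difficulties arise. The RG is normally carried out at low order in $\epsilon=4-d$, while animals live at $\epsilon=1$. Moreover, real groups are small, so they may well lie between two fixed points. Both difficulties call for a calculation of the whole crossover that does not expand in $\epsilon$. Here we give such a calculation for the inertial dynamics of swarms.

Field observations of midges pose two problems to theory \cite{exp}: {\it i)} the velocity correlation function starts with zero slope in time, unlike an exponential; {\it ii)} the relaxation time grows with the correlation length as $\tau\sim\xi^z$, with $z$ well below the dissipative value $2$. The first estimate was $z\approx1$, and the current one is $1.37\pm0.11$ \cite{399}. The Inertial Spin Model (ISM) \cite{ISM} addresses both problems by coupling the velocity to the generator of its rotations, the {\it spin}, which is conserved up to a weak friction $\eta_0$. Cavagna and co-workers studied the ISM on a fixed network at one loop \cite{source,companion}. They found a crossover from $z=d/2$ to $z=2$ at the length $(\lambda_0/\eta_0)^{2/d}$, where $\lambda_0$ is the spin transport coefficient. The later inclusion of self-propulsion, again at one loop, gave $z=1.35$ \cite{399}, with a similar crossover to the overdamped value $1.73$ \cite{CTL}.

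More is known at zero friction. There, $z=d/2$ holds to all orders at the strong-scaling fixed point \cite{HH,DP}, and scaling functions have been computed with the truncated functional RG \cite{FRG}. The conservative $n$-component model and its large-$n$ limit go back to Sasv\'ari, Schwabl and Sz\'epfalusy \cite{SSS}, and we claim no novelty for the large-$n$ formulas at $\eta_0=0$. For $\eta_0>0$, however, we know of no calculation of the crossover beyond one loop. We solve it exactly at $n=\infty$, and then test the picture at the physical values of $n$ through inequalities. The network is fixed throughout.

We put the field theory of \cite{source} on a periodic cubic lattice of $N=L^d$ sites. The order parameter $\bm\psi_x$ has $n$ components, the spin $s_x$ is an antisymmetric $n\times n$ matrix, and
\begin{align}
\partial_t\bm\psi_x&=-\Gamma_0\bm F_x+\frac{g_0}{\sqrt n}\,s_x\bm\psi_x+\bm\theta_x\ ,
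\label{eq1}\\
\partial_t s_x&=-\gamma s_x+\frac{g_0}{\sqrt n}\left(\bm\psi_x\bm F_x^T-\bm F_x\bm\psi_x^T\right)+\zeta_x\ ,
\label{eq2}
\end{align}
where $\gamma=\eta_0-\lambda_0\nabla^2$ and $\bm F_x=\partial{\cal H}/\partial\bm\psi_x$, with
\beq
{\cal H}=\sum_x\Big\{\frac{(\nabla\bm\psi)^2+r_0\psi^2}{2}+\frac{u_0\psi^4}{4n}+\sum_{a<b}\frac{(s^{ab})^2}{2}\Big\}\ .
\eeq
The independent components of the white noises $\bm\theta$ and $\zeta$ have variance $2\Gamma_0$ and $2\gamma$. We take $u_0,g_0>0$ and $\Gamma_0,\lambda_0,\eta_0\ge0$. For $n=3$, setting $s^{ab}=\epsilon_{abc}s^c$ gives the equations of \cite{source} with coupling $g_0/\sqrt3$; $n=2$ is the planar case. On the lattice, $k^2$ denotes the symbol of $-\nabla^2$, which is comparable to $|k|^2$ and obeys $(k-p)^2\le2k^2+2p^2$. We keep $2<d<4$ as a parameter, with a spherical cutoff understood when $d\ne3$.

In the stationary state $e^{-\cal H}$, let $C(k,t)$ be the correlation function of one component of $\bm\psi$, let $G_k=C(k,0)$, and let $\hat C(k,\Omega)$ be the Laplace transform. Since $C$ has a positive spectral measure $\rho_k$,
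\beq
\Omega\,\hat C(k,\Omega)=\int d\rho_k(\omega)\,\frac{\Omega^2}{\Omega^2+\omega^2}
\label{spectral}
\eeq
is positive and increases with $\Omega$ towards $G_k$. We define the relaxation time $\tau_k$ by requiring that \eqref{spectral} equal $G_k/2$ at $\Omega=1/\tau_k$. For an exponential this is the usual decay time.

The solution has two stages: {\it i)} the limit $n\to\infty$, which gives a closed equation for $C$; {\it ii)} the scaling limit of this equation. In the first stage $L$ is fixed. The overlaps $Q_{xy}=\bm\psi_x\cdot\bm\psi_y/n$ have a density proportional to $(\det Q)^{-(N+1)/2}e^{-nV(Q)}$, where
\[
V=\tfrac12{\rm tr}\,(r_0-\nabla^2)Q+\tfrac{u_0}{4}\textstyle\sum_xQ_{xx}^2-\tfrac12\ln\det Q
\]
is strictly convex. By Laplace's method, $Q$ converges with all its moments to the minimizer of $V$, which is the propagator of the spherical model \cite{Stanley},
\beq
G=K^{-1},\quad K=\kappa^2-\nabla^2,\quad \kappa^2=r_0+u_0G_{xx}\ ,
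\eeq
with $\xi=1/\kappa$. In the norm $\|\bm\Phi\|^2=\langle\bm\Phi\cdot\bm\Phi\rangle/n$ we may therefore replace $\bm F$ by $K\bm\psi$, and $\bm F_x\cdot\bm\psi_y/n$ by $\delta_{xy}$, with an error $o(1)$.

To treat the dynamics, set $\sigma=s/\sqrt n$ and attach to each string of sites ${\bf x}=x_1\dots x_m$ the observables
\beq
\bm\Phi_{{\bf x};y}=W_{\bf x}\,\bm\psi_y\ ,\qquad W_{\bf x}=\ :\!\sigma_{x_1}\cdots\sigma_{x_m}\!:\ ,
\eeq
where the colons denote Wick ordering with respect to the Gaussian distribution of the spins. These strings are the Fock basis of free probability \cite{Voiculescu}. Only the planar pairing survives in $\langle W^TW\rangle$, so $\|\bm\Phi_{{\bf x};y}\|^2\to G_{yy}$ for each $m$.

The generator of (\ref{eq1}-\ref{eq2}) is $\cL=\cS+\cA$, where the dissipative part $\cS$ is symmetric and non-positive, and the part $\cA$ proportional to $g_0$ is antisymmetric. The operator $\cS$ acts as $-\gamma$ on each factor of a Wick product, and sends $\bm\psi_y$ to $-\Gamma_0\bm F_y$. The chain rule gives
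\begin{multline}
\cA\bm\Phi_{{\bf x};y}=g_0W_{\bf x}\sigma_y\bm\psi_y\\
+\frac{g_0}{n}\sum_{j=1}^m:\!\sigma_{x_1}\cdots(\bm\psi\bm F^T-\bm F\bm\psi^T)_{x_j}\cdots\sigma_{x_m}\!:\bm\psi_y\ .
\label{chain}
\end{multline}
By Wick's theorem, $W_{\bf x}\sigma_y$ equals $W_{{\bf x}y}$ plus the contractions of $\sigma_y$ with each $\sigma_{x_j}$, computed from
\beq
\langle\sigma_xX\sigma_y\rangle=\delta_{xy}\,(X^T-{\rm tr}X)/n\ .
\eeq
Every term with $j<m$, in either line of \eqref{chain}, contains the non-empty product $X=\sigma_{x_{j+1}}\cdots\sigma_{x_m}$ in one of the combinations $X^T/n$, ${\rm tr}X/n$, $\bm F^TX\bm\psi/n$ or $\bm\psi^TX\bm\psi/n$. The mean square of a Wick product of $r$ factors is at most $r!$ times its value for independent factors, because symmetrization does not increase the norm of a tensor. For independent factors, $\langle({\rm tr}X)^2\rangle=O(1)$ and $\langle(\bm u^TX\bm v)^2\rangle=O(u^2v^2/n)$. All these terms therefore have norm $O(n^{-1/2})$.

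For $j=m$, let ${\bf x}'=x_1\dots x_{m-1}$. The contraction gives $-g_0\delta_{x_my}W_{{\bf x}'}\bm\psi_y+o(1)$, which cancels the $\bm\psi\bm F^T$ term. Only the $\bm F\bm\psi^T$ term remains, and
\begin{multline}
\cL\bm\Phi_{{\bf x};y}=-\Big(\sum_j\gamma_{x_j}+\Gamma_0K_y\Big)\bm\Phi_{{\bf x};y}+g_0\bm\Phi_{{\bf x}y;y}\\
-g_0\,G_{x_my}\sum_{y'}K_{x_my'}\bm\Phi_{{\bf x}';y'}+o(1)\ .
\label{hier}
\end{multline}
Here a single subscript on an operator shows the site it acts on, and the last sum is absent for $m=0$.

The correlations $c_{{\bf x};y}(t)=\langle\bm\Phi_{{\bf x};y}(t)\cdot\bm\psi_0(0)\rangle/n$ thus obey a linear hierarchy, with errors that are uniform in time by stationarity. They are bounded and equicontinuous, and each limit point solves the hierarchy without errors. In the supremum norm, the first term of \eqref{hier} generates a contraction semigroup and the other two are bounded operators. The bounded solution is unique by Gr\"onwall's inequality, so the limit $n\to\infty$ exists.

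The hierarchy closes because it contains a copy of itself. At $t=0$ only its lowest member is non-zero, $c_y(0)=G_{y0}$, so the response of this member to its own initial value is the matrix $C(t)K$. The members with $m\ge1$ obey the same hierarchy in the variables $(x_2\dots x_m;y)$, with an extra damping $\gamma_{x_1}$ and with the source $-g_0G_{x_1y}(Kc)_{x_1}$ in their lowest equation. Writing $E(t)=e^{-\gamma t}$, Duhamel's formula gives
\[
c_{x;y}(t)=-g_0\!\int_0^t\!dt'\sum_{x'}E_{xx'}(t')\,C_{yx'}(t')\,(Kc)_{x'}(t-t')\ .
\]
Inserting this into $\dot c_y=-\Gamma_0(Kc)_y+g_0c_{y;y}$ yields a Volterra equation with kernel $g_0^2E_{xy}C_{xy}$. Its iterative solution converges uniformly in $L$ for $\kappa>0$, so we may let $L\to\infty$. After Laplace transformation,
\begin{align}
\hat C(k,\Omega)&=\frac{G_k}{\Omega+K_k\,\Gamma(k,\Omega)}\ ,
\label{dyson}\\
\Gamma(k,\Omega)&=\Gamma_0+g_0^2\int_p\hat C\big(p,\ \Omega+\eta_0+\lambda_0(k-p)^2\big)\ ,
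\label{kernel}
\end{align}
where $\int_p=\int d^dp/(2\pi)^d$ and $K_k=k^2+\kappa^2$. These equations have the form of mode-coupling theory \cite{Kawasaki}, but at $n=\infty$ they are exact. Using the free $\hat C$ in \eqref{kernel} and restricting $p$ to a shell gives back the one-loop correction to $\Gamma_0$ of \cite{source}, up to the factor $(n-1)/n$.

In the second stage we let a length $\ell$ diverge at fixed $\Gamma_0,\lambda_0,g_0$. We require that $k\ell$, $\kappa\ell$ and $\eta_0\ell^{d/2}$ have finite limits, possibly zero, and that $\Omega\ell^{d/2}$ have a positive limit. We shall show that $\ell^{-\epsilon/2}\,\Gamma$ converges to a function independent of $k$, $\Gamma_0$ and $\lambda_0$. In the rescaled variables it solves
\begin{align}
\Gamma(\Omega)&=T_{\Omega+\eta_0}\big[\Gamma(\Omega+\eta_0)\big]\ ,
\label{main}\\
T_\Omega[\Gamma]&=g_0^2\int_p\frac{1}{(p^2+\kappa^2)\,[\Omega+\Gamma\,(p^2+\kappa^2)]}\ ,
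\nonumber
\end{align}
with no cutoff. Power counting suggests this result, but a proof needs control of the short wavelengths, where the $\lambda_0$ term is not small.

Put $\alpha=d/2-1$, so that $0<\alpha<1$ and $\epsilon=2(1-\alpha)$. The symbol $\lesssim$ will denote an inequality up to a factor depending only on $d,\Gamma_0,\lambda_0,g_0$. Take $\Omega,\eta_0,\kappa\le1$ in lattice units, and define
\beq
U=1+2\lambda_0+\sup_{k,\ \Omega_1\ge\Omega}\Gamma(k,\Omega_1)\ .
\eeq
The bound $\hat C\le G/\Omega$ shows that $U$ is finite, and that $\Gamma\lesssim1$ for $\Omega_1\ge1$. For $\Omega\le\Omega_1\lesssim1$, let $w=\Omega_1+\eta_0+2\lambda_0k^2$. The integrand of \eqref{kernel} is then at least $1/[K_p(w+UK_p)]$. Keeping only $|p|\lesssim\kappa+\sqrt{w/U}$, we obtain
\beq
\Gamma(k,\Omega_1)\gtrsim\left[U\kappa^\epsilon+U^\alpha w^{1-\alpha}\right]^{-1} .
\label{low}
\eeq

We now feed \eqref{low} back into \eqref{kernel}. The integrand there is $1/(K_pD)$, where $D=\Omega'+K_p\Gamma(p,\Omega')$ and $\Omega'\ge\Omega+\eta_0$ is the shifted frequency. In this case $w\le2\Omega'+2\lambda_0K_p$. Since $\Omega'+Y\Omega'^{\,\alpha-1}\ge Y^{1/(2-\alpha)}$ for any $Y>0$,
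\beq
D\gtrsim\Omega+\min\bigg\{\frac{p^2}{U\kappa^\epsilon},\ \Big(\frac{p^2}{U^\alpha}\Big)^{\frac1{2-\alpha}},\ \Big(\frac{p^2}{U}\Big)^{\alpha}\bigg\}\ .
\label{den}
\eeq
We integrate the three cases with the measure $p^{2\alpha-1}dp$. The first two converge at large $p$, because $\alpha<1$ and $\alpha(2-\alpha)<1$, and the third is logarithmic. The result is a closed inequality,
\beq
U\lesssim1+\frac{(U\kappa^\epsilon)^\alpha}{\Omega^{1-\alpha}}+\frac{U^{\alpha^2}}{\Omega^{(1-\alpha)^2}}+U^\alpha\ln\frac2\Omega\ ,
\eeq
whence $U\lesssim\kappa^{2\alpha}/\Omega+\Omega^{-\epsilon/d}=O(\ell^{\epsilon/2})$. Together with \eqref{low}, this keeps the rescaled kernel away from zero and infinity. By \eqref{den}, moreover, the momenta $|p|>P/\ell$ contribute to the rescaled kernel at most
\beq
O\Big(P^{-\epsilon}+P^{-\frac{2(1-\alpha)^2}{2-\alpha}}+\ell^{-(1-\alpha)^2}\ln\ell\Big)\ ,
\label{tail}
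\eeq
which vanishes when $\ell\to\infty$ and then $P\to\infty$.

From here on we use rescaled variables. Let $\Gamma^+(\Omega)$ and $\Gamma^-(\Omega)$ be the supremum and infimum of the limit points of the kernel, along all sequences with bounded momentum and with frequency tending to $\Omega$. For $|p|\le P$ the $\lambda_0$ shift in \eqref{kernel} is $O(\ell^{-\epsilon/2})$, and the integrand is dominated by a multiple of $1/p^2$. Fatou's lemma and \eqref{tail} then give
\begin{align*}
\Gamma^+(\Omega)&\le T_{\Omega+\eta_0}[\Gamma^-(\Omega+\eta_0)]\ ,\\
\Gamma^-(\Omega)&\ge T_{\Omega+\eta_0}[\Gamma^+(\Omega+\eta_0)]\ .
\end{align*}
The slope $-\partial\ln T_\Omega/\partial\ln\Gamma$ is a weighted average of $\Gamma K_p/(\Omega+\Gamma K_p)$. It is a continuous function of $\Gamma\kappa^2/\Omega\ge0$ alone, and it is smaller than one. Our upper bound therefore keeps it below some $q<1$ along the whole ladder $\Omega+j\eta_0$, and
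\beq
\ln\frac{\Gamma^+(\Omega)}{\Gamma^-(\Omega)}\le q^j\,\ln\frac{\Gamma^+(\Omega+j\eta_0)}{\Gamma^-(\Omega+j\eta_0)}\ .
\eeq
By \eqref{low} the last logarithm is $O(\ln j)$. Letting $j\to\infty$ gives $\Gamma^+=\Gamma^-$, which proves \eqref{main}. The same contraction shows that \eqref{main} has only one positive solution bounded at large $\Omega$, and that this solution is continuous in $\kappa$ and $\eta_0$. Through \eqref{spectral}, the normalized spectral measures converge as well, and with them $C(k,t)/G_k$ and the rescaled $\tau_k$.

At the critical point, $\kappa=0$, the equation can be solved in closed form. There $T_\Omega[\Gamma]=A\,\Omega^{\alpha-1}\Gamma^{-\alpha}$, where $A=g_0^2\int_p[p^2(1+p^2)]^{-1}$ equals $g_0^2/4\pi$ in $d=3$. Equation \eqref{main} is then linear in $\ln\Gamma$, and iterating it gives
\beq
\Gamma(\Omega)=A^{2/d}\prod_{j=1}^\infty(\Omega+j\eta_0)^{-(1-\alpha)(-\alpha)^{j-1}}\ .
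\label{product}
\eeq
In three dimensions the exponent of the $j$-th factor is simply $(-1/2)^j$. Together with \eqref{dyson}, this is the full critical correlation function at any friction.

The relaxation time is fixed by $\tau_kk^2\,\Gamma(1/\tau_k)=1$. In terms of $y=\eta_0\tau_k$, the effective exponent $z_{\rm eff}=-d\ln\tau_k/d\ln k$ thus obeys
\beq
\frac{2}{z_{\rm eff}}=1-\frac{d\ln\Gamma}{d\ln\Omega}=1+(1-\alpha)\sum_{j=1}^\infty\frac{(-\alpha)^{j-1}}{1+jy}\ .
\eeq
Writing $1/(1+jy)=\int_0^1v^{jy}dv$ and summing the geometric series, we find
\beq
z_{\rm eff}=2\left[1+\int_0^1\frac{(4-d)\,dv}{d-2+2\,v^{-\eta_0\tau_k}}\right]^{-1} .
\label{zeff}
\eeq
This is the exact counterpart of the running exponent of \cite{source}. The integrand decreases with $\eta_0\tau_k$, so $z_{\rm eff}$ rises {\it monotonically} from $d/2$ to $2$. In $d=3$ it equals $1/(1-\ln\frac32)\approx1.68$ at $\eta_0\tau_k=1$.

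Away from the critical point, in $d=3$, the integral is again elementary, and \eqref{main} becomes
\beq
\Gamma(\Omega)=\frac{A}{\kappa\Gamma_1+\sqrt{\kappa^2\Gamma_1^2+(\Omega+\eta_0)\Gamma_1}}\ ,
\label{radical}
\eeq
with $\Gamma_1=\Gamma(\Omega+\eta_0)$. Besides $\xi$, this equation contains only one length,
\beq
\xi_\times=\left(\frac{g_0^2}{4\pi\eta_0^2}\right)^{1/3} ,
\label{length}
\eeq
so the $k=0$ relaxation time is $\tau=A^{-1/2}\xi^{3/2}f(\xi/\xi_\times)$, with $f$ free of parameters. At zero friction we put $\Omega=\kappa^2\Gamma$ in \eqref{radical} and get $\Gamma^2=A/[(1+\sqrt2)\kappa]$. For $\xi\gg\xi_\times$ the kernel tends to \eqref{product} at $\Omega=0$. The two ends of the crossover are therefore
\begin{align}
\xi\ll\xi_\times\quad&\Rightarrow\quad\tau\simeq\Big(\frac{1+\sqrt2}{A}\Big)^{1/2}\,\xi^{3/2}\ ,
\label{cross1}\\
\xi\gg\xi_\times\quad&\Rightarrow\quad\tau\simeq\frac{\eta_0^{1/3}}{c_*A^{2/3}}\ \xi^{2}\ ,
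\label{cross2}
\end{align}
where $c_*=\prod_{j\ge1}j^{(-1/2)^j}\approx1.095$. The power $\eta_0^{-2/3}$ in \eqref{length} is the one found at one loop, but its coefficient involves only $g_0$, and the conservative regime exists even when $\lambda_0=0$. On the dissipative side the relaxation time grows as the cube root of the friction, whereas for an overdamped oscillator it grows linearly.

The solution also fixes the shape of the relaxation. For $\kappa=\eta_0=0$ in $d=3$ we have $\Gamma=A^{2/3}\Omega^{-1/3}$, and inverting \eqref{dyson} gives the Mittag-Leffler function
\beq
\frac{C(k,t)}{G_k}=\sum_{j=0}^\infty\frac{(-1)^j\,(t/\tau_k)^{4j/3}}{(4j/3)!}\ .
\eeq
For any other $\kappa$ and $\eta_0$, scaling and continuity give the same kernel as $\Omega\to\infty$. The Tauberian theorem for the positive measure in \eqref{spectral} then yields
\beq
1-\frac{C(k,t)}{G_k}\simeq\frac{A^{2/3}(k^2+\kappa^2)}{(4/3)!}\ t^{4/3}\ ,\qquad t\to0\ .
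\label{short}
\eeq
The form factor $h=-(\tau_k/t)\ln[C(k,t)/G_k]$ of \cite{exp}, which equals one for an exponential, therefore vanishes as $t^{1/3}$. In \cite{source} the flat start was seen in simulations of the microscopic model. Here it follows from the field theory, at every finite $\xi/\xi_\times$, even though \eqref{eq1} contains a dissipative term.

To test how much of this picture holds at finite $n$, we return to the lattice model in $d=3$, with $L$ even, $\lambda_0>0$, and any $r_0$, $u_0$ and $n\ge2$. Now $G_p$ is the true static correlation, and $\chi=G_{p=0}$ is the susceptibility. We use the first step of the resolvent method developed for driven lattice gases \cite{LQSY}. Let $\phi=N^{-1/2}\sum_x\psi_x^1$, $B=\Omega-\cS$ and $R=(\Omega-\cL)^{-1}\phi$. Because $\cA$ is antisymmetric, $\hat C(0,\Omega)=\langle R\,BR\rangle$, $\chi=\langle R\,(B+\cA)\phi\rangle$ and $\langle\phi\,\cA\phi\rangle=0$. The Cauchy-Schwarz inequality gives
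\beq
\chi^2\le\hat C(0,\Omega)\left[\Omega\chi+\Gamma_0+\langle\cA\phi\ B^{-1}\cA\phi\rangle\right] .
\eeq
The last term can only increase if we drop from $B$ the part proportional to $\Gamma_0$. What is left acts diagonally on the Fourier modes of the spin, in which $\cA\phi$ is linear. Setting $\Omega=1/\tau$, so that $\hat C=\chi\tau/2$, we obtain
\beq
\frac{\chi}{\tau}\le\Gamma_0+\frac{g_0^2}{N}\sum_p\frac{G_p}{1/\tau+\eta_0+\lambda_0p^2}\ .
\label{bound}
\eeq

The infrared bound \cite{FSS} states that $G_p\le1/p^2$ for $p\ne0$, in the nearest-neighbour model on an even torus with any single-site potential. The terms with $p\ne0$ in \eqref{bound} therefore add up to $\lesssim(1/\tau+\eta_0)^{-1/2}$, while the term $p=0$ equals $g_0^2\chi/[N(1/\tau+\eta_0)]$. One of these two contributions, or else $\Gamma_0$, must be at least $\chi/3\tau$. Hence
\beq
\tau\gtrsim\min\left\{\chi,\ \chi^{2/3}+\eta_0^{1/2}\chi,\ L^{3/2}+\eta_0L^3\right\} .
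\label{lower}
\eeq

In the planar model the last entry is also an upper bound. Write $\bm\psi$ as a complex number, which the spin rotates at the rate $g_0s/\sqrt2$. The torques in \eqref{eq2} sum to zero, so the mean spin $\bar s$ is a Gaussian process with covariance $e^{-\eta_0|t|}/N$. In the frame rotating at the rate $g_0\bar s/\sqrt2$, the order parameter and $s-\bar s$ obey closed equations. Given the path of $\bar s$, their initial state and their noises have a law that does not depend on that path. They are therefore independent of $\bar s$, and averaging over the rotation angle produces Kubo's relaxation function \cite{Kubo} as an exact factor,
\beq
C(0,t)=\tilde C(t)\,\exp\Big[-\frac{g_0^2\,(\eta_0t-1+e^{-\eta_0t})}{2N\eta_0^2}\Big]\ .
\eeq
The correlation in the rotating frame obeys $|\tilde C|\le\chi$. We integrate over $t$, using $v-1+e^{-v}\ge\min(v,v^2)/e$ and $\hat C(0,1/\tau)=\chi\tau/2$, and find
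\beq
\tau\lesssim L^{3/2}+\eta_0L^3\qquad(n=2)\ .
\label{upper}
\eeq

Inequalities \eqref{lower} and \eqref{upper} assume no scaling. To turn them into bounds on the exponent in $\tau\sim L^z$ we need one input that we do not prove, namely static finite-size scaling at the critical point, $\chi\sim L^{2-\eta_{\rm st}}$, with $\eta_{\rm st}\approx0.038$ for $n=2$ and $3$ \cite{static}. For both values of $n$ we then have $z\ge2(2-\eta_{\rm st})/3>1.30$, however small the friction, and $z\ge2-\eta_{\rm st}>1.96$ at fixed $\eta_0>0$. For $n=2$ we also have $z\le3/2$ as long as $\eta_0L^{3/2}$ stays bounded, that is up to the scale \eqref{length}. Friction thus changes the exponent of the three-dimensional planar model, a conclusion that relies neither on an expansion nor on the dynamic scaling hypothesis.

These results show that the mechanism proposed in \cite{source} survives at $\epsilon=1$: a weakly damped group smaller than $\xi_\times$ relaxes as if its spin were conserved. At $n=\infty$, equations \eqref{zeff} and \eqref{radical} describe every intermediate scale, and \eqref{short} accounts for the flat start of the correlation function. They also limit what a fixed network can explain. The critical exponent \eqref{zeff} never falls below $3/2$, and the finite-$n$ bound excludes $z\approx1$, although it does not exclude $1.37$. Two problems remain open. Our closed formulas take $n\to\infty$ before the scaling limit, so they omit the renormalization of spin transport, which is of order $1/n$; for $n=3$ we have proved only the lower bound. And we have not improved the one-loop value $1.35$ of the self-propelled theory, whose stationary state is not known and to which the present method does not apply.

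\end{document}
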